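\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\Az}{$(\mathcal{A}0)$}
\newcommand{\Mk}[1]{$(\mathcal{M}_{#1})$}
\newcommand{\Nn}{$(\mathcal{N})$}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Card}{Card}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
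\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}
\title{Exact bias and joint central limit theorem for the surface area and volume of excursion sets on arbitrary point cloud based tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an excursion set of a stationary $C^2$ random field is known only on a point cloud, its volume and surface area are estimated by those of a union of polytopes. Cotsakis, Di Bernardino and Duval found the limiting mean of these estimators for isotropic fields. They proved a joint central limit theorem on the hypercubic lattice, for a mesh $\delta$ and a window $T$ such that $|T|\delta^{1-\eps}\to0$, and left general tessellations open. We prove the joint central limit theorem for all point-referenced tessellations of small mesh, with no condition on the shape of the cells, no relation between mesh and window, no isotropy and no mixing rate. For isotropic fields, only one entry of the asymptotic covariance matrix can depend on the tessellation, and Poisson--Voronoi tessellations minimise it. Under a moment condition we also replace the known $O(q^{2-\eps})$ remainder in the crossing probability at distance $q$ by an explicit term of order $q^3$. It follows that the theorem can be centred at the true densities if and only if $|T|\lambda^4\to0$, where $\lambda$ is the quadratic mean spacing of the cloud.
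\end{abstract}

\section{Introduction}

\subsection{Motivations}

The volume and the surface area of excursion sets are standard summaries of spatial data in cosmology, medical imaging and oceanography (see \citet{AT} and \citet{AW} for the theory). Data usually record only which points of a discrete set lie above the threshold. One then attaches a cell to each point and measures the union of the selected cells.

This procedure overestimates the surface area, however small the cells are. For regular lattices in dimensions $2$ and $3$ the mean inflation factor was computed by \citet{Miller} and \citet{BD}. The Poisson--Voronoi approximation of a fixed set was studied by \citet{Yukich} and \citet{TY}. For planar square grids, \citet{CDO} built a different, consistent estimator, which is asymptotically normal when the pixels shrink fast enough relative to the window.

The closest work is \citet{CDD}, referred to as [CDD] below; statements and numbers are quoted from its arXiv version. For an isotropic field $X$ with surface area density $C^*_{d-1}$ at level $u$, Theorem~2.1 of [CDD] gives, for a unit vector $w$,
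\begin{equation}\label{eq:old}
\PP\big(X(0)\le u<X(qw)\big)=\frac{C^*_{d-1}}{\beta_d}\,q+O(q^{2-\eps}),\qquad \beta_d=\frac{2\sqrt\pi\,\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}.
\end{equation}
Their Theorem~2.2 deduces that the inflation factor is $2d/\beta_d$ for every \emph{point-referenced} tessellation, a class that contains Voronoi diagrams. Their Theorem~3.1 is a joint central limit theorem for the two estimators. It is confined to the hypercubic lattice and requires $|T|\delta^{1-\eps}\to0$, where $\delta$ is the mesh and $T$ the window. The remark that follows it asks for the limit of the estimator, and for a central limit theorem, on general tessellations.

We answer both questions. Theorem~\ref{thm:fixed} identifies the $L^2$ limit on a fixed window. Our main result, Theorem~\ref{thm:CLT}, is the joint central limit theorem for arbitrary point-referenced tessellations, whose cells may be arbitrarily thin and of very different sizes. Mesh and window are unrelated, and isotropy and the mixing rate are dropped. In addition, Theorem~\ref{thm:cross} replaces the remainder in \eqref{eq:old} by $-\kappa q^3+o(q^3)$ under a moment condition, with an explicit $\kappa$ that is positive for every ergodic isotropic field with non-empty level set. This gives the exact range in which one may centre at the true densities (Corollary~\ref{cor:centre}). On the hypercubic lattice, after a deterministic edge correction, that range is $|T|\delta^4\to0$.

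The proof rests on a geometric fact. Join neighbouring points of the cloud, and give each segment a tension equal to the area of the corresponding facet. The resulting network is in equilibrium. This yields a deterministic bound on its transversal crossings of a level set, and then a second moment bound that does not depend on the tessellation.

Sections~\ref{sec:geom} and~\ref{sec:est} fix the notation. Section~\ref{sec:bias} treats the bias and Section~\ref{sec:CLT} the fluctuations. The auxiliary results for these two sections are proved in Sections~\ref{sec:prfbias} and~\ref{sec:prfCLT}. The Appendix contains two examples, one of which shows that the moment exponent in the main theorem cannot be lowered.

\subsection{Geometric measures and a crossing formula}\label{sec:geom}

Throughout, $d\ge2$ and $u\in\R$ are fixed. We write $|\cdot|$ for the Euclidean norm, the operator norm and Lebesgue measure, $\sigma_k$ for $k$-dimensional Hausdorff measure, $\Sp$ for the unit sphere, $B(x,r)$ for an open ball, and $Q=[0,1)^d$. A \emph{window} is a closed hypercube in any position. The positive constants $c$ and $K$ may change from line to line. We always assume the following.
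\begin{itemize}
\item[\Az] $X$ is a stationary random field on $\R^d$ with $C^2$ paths, and $(X(0),\nabla X(0))$ has a bounded density.
\end{itemize}
We call $X$ \emph{isotropic} if its law is invariant under the orthogonal group.

\paragraph{Measures of the excursion set.}
Let $E=\{X\ge u\}$ and $L=\{X=u\}$. Under \Az, almost surely $\nabla X$ does not vanish on $L$ \citep[Proposition~6.11]{AW}, so $L$ is a closed $C^2$ hypersurface with normal $\nu=\nabla X/|\nabla X|$. For a bounded Borel set $A$ and $h\in C(\Sp)$ put
\[
V(A)=|E\cap A|,\qquad S_h(A)=\int_{L\cap A}h(\nu)\,\rmd\sigma_{d-1}.
\]
The quantities to be estimated are $C^*=(C^*_d,C^*_{d-1})=(\E V(Q),\E S_1(Q))$.

\paragraph{Means along the level set.}
For a measurable functional $F\ge0$ of the path, write $F(x)$ for its value on $X(x+\cdot)$, and set $\langle F\rangle=\E\int_{L\cap Q}F(x)\,\sigma_{d-1}(\rmd x)$. For a measurable family of functionals, stationarity gives Campbell's formula $\E\int_LF_x(x)\,\sigma_{d-1}(\rmd x)=\int\langle F_x\rangle\,\rmd x$. Consequently, for $y\in\R^d$ and $w\in\Sp$,
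\begin{equation}\label{eq:rice}
\E\sum_{t:\,y+tw\in L}F_t(y+tw)=\int_\R\av{F_t\,|\nu\cdot w|}\,\rmd t .
\end{equation}
Indeed, the left side does not depend on $y$. Integrate it over a unit cube of $w^\perp$, and apply the area formula to the projection of $L$ on $w^\perp$, whose Jacobian is $|\nu\cdot w|$. If $C^*_{d-1}<\infty$, \eqref{eq:rice} shows that a given segment almost surely meets $L$ in finitely many points, transversally, and not at its endpoints.

If $w$ is uniform on $\Sp$ and $e\in\Sp$, then $w\cdot e$ has density $\frac{d-1}{\beta_d}(1-t^2)^{(d-3)/2}$ on $(-1,1)$. Hence
\begin{equation}\label{eq:sphere}
\E|w\cdot e|=2/\beta_d,\qquad c\,s\le\PP(|w\cdot e|\le s)\le Ks\quad(0\le s\le1).
\end{equation}

\subsection{Estimators built from a point cloud}\label{sec:est}

\begin{Definition}[after {[CDD]}]
A \emph{honeycomb} $\cH$ is a locally finite tessellation of $\R^d$ by compact convex polytopes $P$, each with a reference point $P^\bullet\in P$, such that $P'^\bullet-P^\bullet$ is orthogonal to $f=P\cap P'$ whenever $P\ne P'$ and $\sigma_{d-1}(f)>0$. Such an $f$ is called a \emph{facet}. The \emph{mesh} is $\delta=\delta(\cH)=\sup_P\operatorname{diam}P$.
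\end{Definition}

A facet $f=P\cap P'$ has an area $a_f$, a unit normal $w_f$ (the sign is irrelevant), and an \emph{edge} $e_f=[P^\bullet,P'^\bullet]$ of length $\ell_f\le2\delta$. Let $\Lambda_f$ be the union of the two pyramids with base $f$ and apexes $P^\bullet$, $P'^\bullet$. As in [CDD], we use that the $\Lambda_f$ tile $\R^d$ and that $|\Lambda_f|=a_f\ell_f/d$.

For a window $T$, let $\cF_T$ be the set of facets whose two cells lie in $T$. The estimators of [CDD] are, almost surely,
\[
\widehat C_d=\frac1{|T|}\sum_{P\subset T}|P|\,\mathbf 1_E(P^\bullet),\qquad
\widehat C_{d-1}=\frac1{|T|}\sum_{f=P\cap P'\in\cF_T}a_f\,\big|\mathbf 1_E(P^\bullet)-\mathbf 1_E(P'^\bullet)\big| .
\]
Define the deterministic quantities
\[
\theta_d=\frac1{|T|}\sum_{P\subset T}|P|,\qquad \theta_{d-1}=\frac1{|T|}\sum_{f\in\cF_T}|\Lambda_f|,\qquad
\lambda^2=\frac{\sum_{f\in\cF_T}a_f\ell_f^3}{\sum_{f\in\cF_T}a_f\ell_f}.
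\]
We always take the side of $T$ larger than $4\delta$. Then $(1-4\delta|T|^{-1/d})^d\le\theta_{d-1}\le\theta_d\le1$, and the \emph{quadratic mean spacing} $\lambda$ is at most $2\delta$. We state our results for the rescaled vector
\begin{equation}\label{eq:bar}
\overline C=(\overline C_d,\overline C_{d-1})=\Big(\frac{\widehat C_d}{\theta_d},\ \frac{\beta_d}{2d}\,\frac{\widehat C_{d-1}}{\theta_{d-1}}\Big).
\end{equation}

\section{Exact order of the bias of the estimated surface area}\label{sec:bias}

\paragraph{Assumptions.}
Put $A_\eps=\{|X(0)-u|\le\eps\}$ and
\[
M(x)=\max_{|y-x|\le1}\max\big(|\nabla X(y)|,|\nabla^2X(y)|\big),\qquad R(x)=\frac{M(x)}{|\nabla X(x)|}\ge1 .
\]
For $0<k\le2$ we consider the following condition, which becomes stronger as $k$ increases.
\begin{itemize}
\item[\Mk{k}] $\E\big[R(0)^k\,|\nabla X(0)|\,\mathbf 1_{A_\eps}\big]=O(\eps)$ as $\eps\to0$.
\end{itemize}
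It implies $C^*_{d-1}\le\langle R^k\rangle<\infty$ (Lemma~\ref{lem:palm}). Note that \Mk{1} holds as soon as the density of $X(0)$ and the first conditional moment $\E[M(0)\mid X(0)=v]$ are bounded near $u$. The next result is proved in Section~\ref{sec:prfbias}.

\begin{Proposition}\label{prop:suff}
Assume \Az.
\begin{itemize}
\item[i)] If $\E M(0)^m<\infty$ for some $m>\frac{(k+1)(d+1)}{d+1-k}$, then \Mk{k} holds. In particular, \Mk{2} holds if $X$ is Gaussian.
\item[ii)] Let $X$ be isotropic, with $\partial_1X(0),\partial_1^2X(0)\in L^2$, and let $W=\max_{[0,1]^d}\max(|\nabla X|,|\nabla\partial_1X|)$. If $\PP(A_\eps)+\E[W^2\mathbf 1_{A_\eps}\I{|\partial_1X(0)|\le s}]=O(\eps)$ for some $s>0$, then \Mk{1} holds.
\end{itemize}
\end{Proposition}

\begin{Remark}\label{rem:compare}
Item ii) shows that the hypotheses of the central limit theorem in [CDD] imply \Mk{1}. Their assumptions $(\mathcal A0)$ and $(\mathcal A1)$ make $X(0)$ and the supremum of $|\partial_1^2X|$ over a unit segment of the first axis square integrable, hence also $\partial_1X(0)$ by Taylor's formula. Their $(\mathcal A3)$ gives the $O(\eps)$ bound, provided its conditional second moment of $W$ is understood to be bounded near $(u,0)$, and not merely finite at each point.
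\end{Remark}

\paragraph{The cubic term of the crossing probability.}

\begin{Theorem}\label{thm:cross}
Let $X$ be isotropic and satisfy \Az\ and \Mk{k}. For $w\in\Sp$ and $q>0$ set
\[
D(q)=\frac{C^*_{d-1}}{\beta_d}\,q-\PP\big(X(0)\le u<X(qw)\big).
\]
\begin{itemize}
\item[i)] We have $0\le D(q)\le K\langle R^k\rangle q^{1+k}$, where $K$ depends only on $d$. If $k<2$, then $D(q)=o(q^{1+k})$ as $q\to0$.
\item[ii)] If $k=2$ and $\varkappa_1,\dots,\varkappa_{d-1}$ are the principal curvatures of $L$, then as $q\to0$,
\[
D(q)=\kappa q^3+o(q^3),\qquad \kappa=\frac1{24(d+1)\beta_d}\Big\langle\Big(\sum_j\varkappa_j\Big)^2+2\sum_j\varkappa_j^2\Big\rangle<\infty .
\]
If moreover $X$ is ergodic and $C^*_{d-1}>0$, then $\kappa>0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $N=\Card(L\cap[0,qw])$. By \eqref{eq:rice}, \eqref{eq:sphere} and isotropy, $\E N=2C^*_{d-1}q/\beta_d$. By stationarity, the crossing probability is $\frac12\PP(N\text{ is odd})$. Hence $D(q)=\E\lfloor N/2\rfloor$, and
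\begin{equation}\label{eq:sandwich}
0\le\E(N-1)_+-\E(N-2)_+\le D(q)\le\E(N-1)_+ .
\end{equation}
For $x\in L$, let $\tau_j$ be the infimum of the $t>0$ such that $(x,x+tw]$ contains at least $j$ points of $L$. Then $(N-j)_+$ counts the $t\in[0,q]$ with $tw\in L$ and $t+\tau_j\le q$. Apply \eqref{eq:rice} and average over $w$ with respect to the uniform probability $\rmd w$. This gives
\[
\E(N-j)_+=\langle J_j(q)\rangle,\qquad J_j(q)=\int_\Sp|\nu\cdot w|\,(q-\tau_j)_+\,\rmd w .
\]
We have $|\nu\cdot w|\le R\tau_1$, by Taylor's formula if $\tau_1\le1$ and trivially otherwise. So only directions with $|\nu\cdot w|\le Rq$ contribute, and \eqref{eq:sphere} yields
\begin{equation}\label{eq:dom}
J_2(q)\le J_1(q)\le Kq\min(1,Rq)^2\le KR^kq^{1+k}.
\end{equation}
Item i) follows, the last assertion by dominated convergence.

Let $k=2$, and fix a path and $x\in L$. Write $w=\sqrt{1-q^2z^2}\,v+qz\nu$ with $v\in\Sp\cap\nu^\perp$, and let $\rmd v$ be the uniform probability on that sphere. For $q<1/(2R)$,
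\[
q^{-3}J_j(q)=\frac{d-1}{\beta_d}\int\!\!\int_{-R}^R|z|\,(1-\tau_j/q)_+\,(1-q^2z^2)^{(d-3)/2}\,\rmd z\,\rmd v .
\]
Fix $v$ and $z\neq0$, and put $b=v\cdot\nabla^2X(x)v/|\nabla X(x)|$. As $q\to0$,
\[
\frac{X(x+qtw)-u}{q^2t\,|\nabla X(x)|}\longrightarrow z+\frac{bt}2\qquad\text{uniformly in }t\in(0,1].
\]
Thus $(1-\tau_1/q)_+$ tends to $(1-2|z/b|)_+$ if $zb<0$, and to $0$ otherwise. Also $\tau_2\ge q$ for small $q$. For $b=0$ this follows from the last display, and for $b\ne0$ from the strict convexity or concavity of $t\mapsto X(x+tw)$ on $[0,q]$. Since $\int_0^{|b|/2}z(1-2z/|b|)\,\rmd z=b^2/24$, we get $q^{-3}J_2(q)\to0$ and
\[
q^{-3}J_1(q)\to\frac{d-1}{24\beta_d}\int b^2\,\rmd v=\frac{(\sum_j\varkappa_j)^2+2\sum_j\varkappa_j^2}{24(d+1)\beta_d}.
\]
Here we used that $(v\cdot Av)^2$ has mean $((\operatorname{tr}A)^2+2\operatorname{tr}A^2)/(n(n+2))$ on the unit sphere of $\R^n$, for symmetric $A$. The expansion follows from \eqref{eq:sandwich}, \eqref{eq:dom} and dominated convergence.

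If $\kappa=0$, every component of $L$ is almost surely a hyperplane. These hyperplanes are disjoint, hence parallel. If $X$ is ergodic and $C^*_{d-1}>0$, then $L\ne\emptyset$ almost surely, and the common normal line is translation invariant, hence deterministic. This contradicts isotropy.
\end{proof}

\paragraph{Related results.}
The linear term in \eqref{eq:old} is known for general random sets of finite perimeter \citep{Galerne}. For smooth interfaces in $\R^3$, the expression for $\kappa$ is the classical correction of \citet{KP} in small-angle scattering. The point of Theorem~\ref{thm:cross} is that the expansion survives taking expectations, although the curvature of a random level set is typically unbounded and its sheets come arbitrarily close to each other.

\paragraph{The bias on a honeycomb.}

\begin{Theorem}\label{thm:bias}
Let $X$ be isotropic and satisfy \Az\ and \Mk{k}. Then $\E\overline C_d=C^*_d$ and, as $\delta\to0$, uniformly over honeycombs and windows,
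\[
\E\overline C_{d-1}-C^*_{d-1}=\begin{cases}o(\lambda^k)&\text{if }k<2,\\ -\beta_d\,\kappa\,\lambda^2+o(\lambda^2)&\text{if }k=2.\end{cases}
\]
\end{Theorem}

\begin{proof}
The first claim follows from stationarity. A facet $f\in\cF_T$ is counted in $\widehat C_{d-1}$ with probability $2C^*_{d-1}\ell_f/\beta_d-2D(\ell_f)$, and $\sum_{\cF_T}a_f\ell_f=d\,\theta_{d-1}|T|$. Therefore
\[
\E\overline C_{d-1}-C^*_{d-1}=-\beta_d\,\frac{\sum_{\cF_T}a_fD(\ell_f)}{\sum_{\cF_T}a_f\ell_f}.
\]
Apply Theorem~\ref{thm:cross}, using $\ell_f\le2\delta$ and Jensen's inequality $\sum a_f\ell_f^{1+k}\le\lambda^k\sum a_f\ell_f$.
\end{proof}

\section{Joint central limit theorem for arbitrary honeycombs}\label{sec:CLT}

\subsection{The network of a honeycomb and a second moment bound}

Define a deterministic measure $\mu$ and a random measure $\eta$ on $\R^d\times\Sp$ by
\[
\int\phi\,\rmd\mu=\sum_fa_f\int_{e_f}\phi(x,w_f)\,\sigma_1(\rmd x),\qquad
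\int\phi\,\rmd\eta=\sum_fa_f\sum_{x\in e_f\cap L}\phi(x,w_f).
\]
We identify $A\subset\R^d$ with $A\times\Sp$. Clearly $|T|\widehat C_{d-1}\le\eta(T)$. Since $e_f\cup\Lambda_f$ has diameter at most $2\delta$ and $a_f\ell_f=d|\Lambda_f|$,
\begin{equation}\label{eq:mass}
\mu(A)\le d\,\big|\{x:\operatorname{dist}(x,A)\le2\delta\}\big| .
\end{equation}
For functionals $F_w$ indexed by the direction, \eqref{eq:rice} gives
\begin{equation}\label{eq:riceeta}
\E\int_AF_w(x)\,\eta(\rmd x,\rmd w)=\int_A\av{F_w\,|\nu\cdot w|}\,\mu(\rmd x,\rmd w).
\end{equation}

The next lemma uses the equilibrium of the network. This property is classical in the theory of reciprocal figures (see \citealp{ABCW}), and says that $\mu$ is a stationary varifold in the sense of \citet{AA}. Integration by parts in Kac's counting formula appears, for nodal volumes, in \citet{AP}.

\begin{Lemma}\label{lem:flux}
Let $Y\in C^2(\R^d)$, let $g$ be a continuous probability density on $\R$, and let $\delta\le r\le1/4$. Then for every $z\in\R^d$, with $K$ depending only on $d$,
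\[
\int_{B(z,r)}g(Y(x))\,(\partial_wY(x))^2\,\mu(\rmd x,\rmd w)\le Kr^{d-1}\sup_{B(z,2r)}\max\big(|\nabla Y|,|\nabla^2Y|\big).
\]
\end{Lemma}

\begin{proof}
Let $n_{P,f}$ be the outer normal of the cell $P$ on its facet $f$. The divergence theorem gives $\sum_{f\subset P}a_fn_{P,f}=0$, and the edge $e_f$ leaves $P^\bullet$ in the direction $n_{P,f}$. Hence, for every compactly supported $C^1$ vector field $\mathbf b$,
\[
\int w\cdot\partial_w\mathbf b(x)\,\rmd\mu=-\sum_P\mathbf b(P^\bullet)\cdot\sum_{f\subset P}a_fn_{P,f}=0 .
\]
Let $G$ be the distribution function of $g$. Take a smooth $\varphi$ with values in $[0,1]$, equal to $1$ on $B(z,r)$, supported in $B(z,2r)$, with $|\nabla\varphi|\le2/r$. The choice $\mathbf b=\varphi\,G(Y)\nabla Y$ gives
\[
\int\varphi\,g(Y)(\partial_wY)^2\,\rmd\mu=-\int G(Y)\big(\varphi\,\partial_w^2Y+\partial_w\varphi\,\partial_wY\big)\,\rmd\mu .
\]
We conclude since $0\le G\le1$ and $\mu(B(z,2r))\le Kr^d$ by \eqref{eq:mass}.
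\end{proof}

Nearly tangential crossings are controlled by
\begin{equation}\label{eq:omega}
\omega(s)=\sup_{w\in\Sp}\av{R\,\I{|\partial_wX|\le s(1+M)}}.
\end{equation}
Under \Az\ and \Mk{1}, $\omega(s)\to0$ as $s\to0$ (Lemma~\ref{lem:palm}).

\begin{Proposition}\label{prop:UI}
Assume \Az\ and \Mk{1}. For every honeycomb with $\delta\le1/4$ and every ball $B$ of radius $1/4$, we have $\E[\eta(B)^2]\le K\langle R\rangle$, where $K$ depends only on $d$. Moreover, the family of all these variables $\eta(B)^2$ is uniformly integrable.
\end{Proposition}

\begin{proof}
Let $B=B(z,1/4)$. Apply Lemma~\ref{lem:flux} to $X$, with $g$ concentrating at $u$. In the limit, $\int_B|\partial_wX|\,\rmd\eta$ is almost surely at most $K$ times the supremum in the lemma. That supremum is at most $M(x)$ for every $x\in B$. Therefore
\begin{equation}\label{eq:det}
\int_B\frac{|\partial_wX|}{M}\,\rmd\eta\le K\qquad\text{almost surely}.
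\end{equation}
Let $\eta_s$ be the restriction of $\eta$ to $\{|\partial_wX|\le sM\}$. By \eqref{eq:det}, $\eta(B)\le K/s+\eta_s(B)$. By the Cauchy--Schwarz inequality and \eqref{eq:det}, and then by \eqref{eq:riceeta} and \eqref{eq:mass},
\[
\E[\eta_s(B)^2]\le K\,\E\int_B\frac M{|\partial_wX|}\,\rmd\eta_s\le K\int_B\av{R\,\I{|\partial_wX|\le sM}}\,\rmd\mu\le K\omega(s).
\]
Taking $s=1$, for which $\eta_s=\eta$, gives the bound. Letting $s\to0$ gives uniform integrability.
\end{proof}

\subsection{The limit of the estimator on a fixed window}

A \emph{rose} is a probability measure $\rho$ on $\Sp$ that is invariant under $w\mapsto-w$. We associate with it the function
\[
h_\rho(v)=\frac{\beta_d}2\int_\Sp|v\cdot w|\,\rho(\rmd w),\qquad v\in\Sp.
\]
By \eqref{eq:sphere}, $h_\rho$ has mean $1$ on $\Sp$, and $h_\rho\equiv1$ if $\rho$ is uniform.

\begin{Definition}\label{def:rose}
Let $w_\cH(x)=w_f$ for $x\in\Lambda_f$. A sequence of honeycombs $\cH_n$ \emph{converges on $T$} to a measurable family of roses $(\rho_x)_{x\in T}$ if $\delta(\cH_n)\to0$ and
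\[
\int_T\phi(x,w_{\cH_n}(x))\,\rmd x\longrightarrow\int_T\int_\Sp\phi(x,w)\,\rho_x(\rmd w)\,\rmd x
\]
for every continuous $\phi$ that is even in $w$. Given windows with $|T_n|\to\infty$, we say that $(\cH_n,T_n)$ \emph{has rose $\rho$} if there are sets $J_n\subset\Z^d\cap T_n$ with $\Card J_n\sim|T_n|$ such that, for every choice of $i_n\in J_n$, the translates $\cH_n-i_n$ converge on $[0,1]^d$ to the constant family $\rho$.
\end{Definition}

By weak compactness and disintegration of measures on $T\times\Sp$, every sequence with vanishing mesh has a subsequence that converges on $T$. If $\cH$ is periodic and $t_n\to0$, then $(t_n\cH,T_n)$ has a rose: each facet of one period contributes to $\pm w_f$ a mass proportional to $a_f\ell_f$.

To identify limits we use one more assumption.
\begin{itemize}
\item[\Nn] Either $X$ is isotropic, or almost surely the second fundamental form of $L$ is non-zero $\sigma_{d-1}$-almost everywhere.
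\end{itemize}

\begin{Theorem}\label{thm:fixed}
Assume \Az, \Mk{1} and \Nn. If $\cH_n$ converges on the window $T$ to $(\rho_x)$, then
\[
\overline C_{d-1}\longrightarrow\frac1{|T|}\int_{L\cap T}h_{\rho_x}(\nu(x))\,\sigma_{d-1}(\rmd x)\qquad\text{in }L^2 .
\]
\end{Theorem}

The proof is in Section~\ref{sec:prffixed}. For the hypercubic lattice, $h_\rho(v)=\frac{\beta_d}{2d}\|v\|_1$, which is the limit found in [CDD]. This case also shows that $S_1(Q)\in L^2$ under the assumptions of the theorem.

\subsection{Strongly mixing random fields}

As in [CDD], let $\alpha(r)$ be the supremum of $|\PP(A\cap A')-\PP(A)\PP(A')|$ over events $A$, $A'$ determined by $X$ on two Borel sets, of any size, at distance greater than $r$. The field is \emph{strongly mixing} if $\alpha(r)\to0$ as $r\to\infty$. It is then ergodic.

For $A\subset\R^d$ let $I(A)=\{i\in\Z^d:(i+Q)\cap A\ne\emptyset\}$. A finite family $(\xi_i)$ indexed by points of $\Z^d$ is \emph{local} if each $\xi_i$ is centred and determined by $X$ on $i+[-1,2]^d$. The next lemma is proved in Section~\ref{sec:prfmix}.

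\begin{Lemma}\label{lem:mix}
Let $X$ be strongly mixing, and let $T_n$ be windows with $|T_n|\to\infty$.
\begin{itemize}
\item[a)] For $p\in\{2,4\}$ and every local family, $\E(\sum\xi_i)^p\le K\,\E(\sum\xi_i^2)^{p/2}$.
\item[b)] Let $(\xi_{n,i})_{i\in I(T_n)}$ be local families with $\{\xi_{n,i}^2\}$ uniformly integrable, and let $Y_n=|T_n|^{-1/2}\sum_i\xi_{n,i}$. Then $\E e^{\mathrm iY_n}-e^{-\E Y_n^2/2}\to0$.
\item[c)] Suppose $S_1(Q)\in L^2$, and let $\Phi,\Psi\in\{V\}\cup\{S_h:h\in C(\Sp)\}$. There is a number $\Xi(\Phi,\Psi)$, not depending on $(T_n)$, such that for all Borel sets $U_n\subset T_n$,
\[
\Cov\big(\Phi(T_n),\Psi(U_n)\big)=\Xi(\Phi,\Psi)\,|U_n|+o(|T_n|).
\]
\end{itemize}
\end{Lemma}

For a rose $\rho$, put
\[
\Sigma_\rho=\begin{pmatrix}\Xi(V,V)&\Xi(V,S_{h_\rho})\\ \Xi(V,S_{h_\rho})&\Xi(S_{h_\rho},S_{h_\rho})\end{pmatrix},
\]
and write $\Sigma^*$ when $\rho$ is uniform. Thus $\Sigma^*$ is the asymptotic covariance matrix of the true volume and surface area, that is, of continuous observation.

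\subsection{The joint central limit theorem}

\begin{Theorem}\label{thm:CLT}
Let $X$ be strongly mixing and satisfy \Az\ and \Mk{1}. Let $T_n$ be any windows with $|T_n|\to\infty$, and $\cH_n$ any honeycombs with $\delta(\cH_n)\le1/4$. Let $\overline C^{(n)}$ be the corresponding vector \eqref{eq:bar}, and let $\Sigma_n$ be the covariance matrix of
\[
Z_n=\sqrt{|T_n|}\,\big(\overline C^{(n)}-\E\overline C^{(n)}\big).
\]
\begin{itemize}
\item[i)] The sequence $(\Sigma_n)$ is bounded, and $Z_n$ is asymptotically $\mathcal N_2(0,\Sigma_n)$, in the sense that
\begin{equation}\label{eq:CLT}
\E e^{\mathrm it\cdot Z_n}-e^{-t\cdot\Sigma_nt/2}\longrightarrow0\qquad\text{for every }t\in\R^2 .
\end{equation}
\item[ii)] If \Nn\ holds and $(\cH_n,T_n)$ has rose $\rho$, then $\Sigma_n\to\Sigma_\rho$, and $Z_n$ converges in law to $\mathcal N_2(0,\Sigma_\rho)$.
\item[iii)] If $X$ is isotropic and $\delta(\cH_n)\to0$, then, whether or not there is a rose,
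\[
\Sigma_n=\Sigma^*+\begin{pmatrix}0&0\\0&v_n\end{pmatrix}+o(1)\qquad\text{with }v_n\ge0 .
\]
\end{itemize}
\end{Theorem}

\begin{proof}
Assign each cell contained in $T_n$ to the cube $i+Q$ containing its reference point, and each facet of $\cF_{T_n}$ to the cube containing the midpoint of its edge. This gives a decomposition
\[
|T_n|\Big(\widehat C_d,\ \frac{\beta_d}{2d}\widehat C_{d-1}\Big)=\sum_{i\in I(T_n)}(\xi'_{n,i},\xi_{n,i}),
\]
whose terms are local once centred. The $\xi'_{n,i}$ are uniformly bounded. Since $\xi_{n,i}\le K\eta(i+[-1,2]^d)$, the $\xi_{n,i}^2$ are uniformly integrable by Proposition~\ref{prop:UI}. As $\theta_d,\theta_{d-1}\to1$, item i) follows from Lemma~\ref{lem:mix}~a) and~b).

Now assume \Nn\ and $\delta_n=\delta(\cH_n)\to0$. Call $i$ \emph{interior} if $i+[-1,2]^d\subset T_n$. All but $o(|T_n|)$ indices are interior. Since $\PP(\mathbf 1_E(0)\ne\mathbf 1_E(y))\to0$ as $y\to0$, we have $\xi'_{n,i}-V(i+Q)\to0$ in $L^2$, uniformly over interior $i$.

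For such $i$, the variable $\xi_{n,i}$ differs from $\frac{\beta_d}{2d}\widehat C_{d-1}$, computed in the window $i+[0,1]^d$, only through edges within $O(\delta_n)$ of the boundary of that window. The difference is $O(\delta_n)$ in $L^1$ by \eqref{eq:mass} and \eqref{eq:riceeta}, hence $o(1)$ in $L^2$ by uniform integrability. It follows that
\[
\max_{i\text{ interior}}\ \inf_{(\rho_x)}\ \E\Big(\xi_{n,i}-\int_{L\cap(i+Q)}h_{\rho_x}(\nu)\,\rmd\sigma_{d-1}\Big)^2\longrightarrow0 .
\]
Otherwise, we could choose offending indices $i_n$, extract a convergent subsequence from $\cH_n-i_n$, and contradict Theorem~\ref{thm:fixed} by stationarity. By Lemma~\ref{lem:mix}~a), there are therefore measurable families of roses $(\rho^n_x)_{x\in T_n}$ such that $Z_n$ differs by $o(1)$ in $L^2$ from the centred version of
\begin{equation}\label{eq:proxy}
|T_n|^{-1/2}\Big(V(T_n),\ \int_{L\cap T_n}h_{\rho^n_x}(\nu)\,\rmd\sigma_{d-1}\Big).
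\end{equation}
If $(\cH_n,T_n)$ has rose $\rho$, the same argument applied to interior $i\in J_n$ allows the choice $\rho_x^n=\rho$. Then ii) follows from i) and Lemma~\ref{lem:mix}~c).

For iii), write the integral in \eqref{eq:proxy} as $S_1(T_n)+W_n$, and put $v_n=\Var(W_n)/|T_n|$. It suffices to show that $\Cov(\Phi(T_n),W_n)=o(|T_n|)$ for $\Phi\in\{V,S_1\}$. The linear form $h\mapsto\Xi(\Phi,S_h)$ is continuous on $C(\Sp)$ by Lemma~\ref{lem:mix}~a). It is rotation invariant, because $X$ is isotropic and $\Xi$ does not depend on the orientation of the windows. So it vanishes on functions of mean zero, and in particular on every $h_\rho-1$.

The functions $h_\rho$ are uniformly bounded and uniformly Lipschitz. Given $\zeta>0$, we can thus choose finitely many of them, $h_1,\dots,h_m$, and Borel partitions $T_n=U_{n,1}\cup\dots\cup U_{n,m}$, such that $\|h_{\rho_x^n}-h_l\|_\infty\le\zeta$ for $x\in U_{n,l}$. By Lemma~\ref{lem:mix}~a), $W_n-\sum_lS_{h_l-1}(U_{n,l})$ has variance at most $K\zeta^2|T_n|$. By Lemma~\ref{lem:mix}~c), each $S_{h_l-1}(U_{n,l})$ has covariance $o(|T_n|)$ with $\Phi(T_n)$. Hence $\limsup|\Cov(\Phi(T_n),W_n)|/|T_n|\le K\zeta$, and $\zeta$ is arbitrary.
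\end{proof}

\begin{Corollary}[Centring at the true densities]\label{cor:centre}
In the setting of Theorem~\ref{thm:CLT}~iii), let $\lambda_n$ be the quadratic mean spacing of $\cH_n$ in $T_n$.
\begin{itemize}
\item[i)] If $|T_n|\lambda_n^2$ is bounded, then \eqref{eq:CLT} holds with $\sqrt{|T_n|}(\overline C^{(n)}-C^*)$ in place of $Z_n$.
\item[ii)] If \Mk{2} holds and $C^*_{d-1}>0$, this conclusion is true if and only if $|T_n|\lambda_n^4\to0$.
\end{itemize}
\end{Corollary}

\begin{proof}
Since $(\Sigma_n)$ is bounded, \eqref{eq:CLT} survives a deterministic shift of $Z_n$ if and only if the shift tends to $0$. By Theorem~\ref{thm:bias}, the first coordinate of the shift is $0$. The second is $o(\sqrt{|T_n|}\,\lambda_n)$ under \Mk{1}, and $-(\beta_d\kappa+o(1))\sqrt{|T_n|}\,\lambda_n^2$ under \Mk{2}. In case ii), $\kappa>0$ by Theorem~\ref{thm:cross}.
\end{proof}

\begin{Remark}
For the hypercubic lattice and $T=[-N\delta,N\delta]^d$, we have $\lambda=\delta$, $\theta_d=1$ and $\theta_{d-1}=1-1/(2N)$, where $\delta$ now denotes the lattice spacing. In view of Remark~\ref{rem:compare}, item i) gives the asymptotic normality in Theorem~3.1 of [CDD] when $|T|\delta^2$ is bounded, instead of $|T|\delta^{1-\eps}\to0$, with no further hypothesis.
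\end{Remark}

Poisson--Voronoi sampling attains the lower bound $\Sigma^*$ in Theorem~\ref{thm:CLT}~iii).

\begin{Corollary}\label{cor:PV}
Let $X$ be isotropic and strongly mixing, and satisfy \Az\ and \Mk{2}. Let $\Pi$ be an independent Poisson process of unit rate, and $\cH_n$ the Voronoi tessellation of $t_n\Pi$. If $|T_n|\to\infty$ and $|T_n|t_n^4\to0$, then $\sqrt{|T_n|}(\overline C^{(n)}-C^*)$ converges in law to $\mathcal N_2(0,\Sigma^*)$.
\end{Corollary}

\begin{proof}
Let $r_n=\sqrt{t_n}$ and $T_n^+=T_n+B(0,1)$. Outside an event of probability at most $K|T_n|r_n^{-d}\exp(-ct_n^{-d/2})\to0$, every point of $T_n^+$ is within $r_n$ of $t_n\Pi$. Adding the points of $r_n\Z^d\setminus T_n^+$ to the cloud then gives a honeycomb of mesh $O(r_n)$, without changing the cells that meet $T_n$.

For the Voronoi tessellation of $\Pi$, the field $\pm w_\cH(x)$ is stationary and ergodic, with uniform marginal. By the mean ergodic theorem, the convergence in Definition~\ref{def:rose} holds on $[0,1]^d$ in probability, with the uniform rose as limit. Metrise this convergence. By stationarity and Markov's inequality, the proportion of $i\in\Z^d\cap T_n$ for which $\cH_n-i$ is farther than $\zeta_n$ from the limit tends to $0$ in probability, if $\zeta_n\to0$ slowly enough.

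For $x\in\Lambda_f$, the length $\ell_f$ is at most twice the diameter of the cell containing $x$. So $\E[\theta_{d-1}\lambda_n^2]=O(t_n^2)$, and $|T_n|\lambda_n^4\to0$ in probability. Every subsequence has a further subsequence along which all these convergences are almost sure. Along it, apply Theorems~\ref{thm:CLT}~ii) and~\ref{thm:bias} conditionally on $\Pi$.
\end{proof}

\begin{Remark}
Condition \Mk{1} cannot be replaced by \Mk{k} for any $k<1$ (Example~\ref{ex:sharp}). We do not know whether \Nn, which is used only to identify limits, can be removed. We do not prove that $\Sigma^*$ is non-singular. Finally, the mixing condition, which is that of [CDD], excludes fields with analytic paths. Section~\ref{sec:bias} and Theorem~\ref{thm:fixed} do not use it.
\end{Remark}

\section{Auxiliary results and proofs for Section~\ref{sec:bias}}\label{sec:prfbias}

\subsection{Integrability along the level set}

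\begin{Lemma}\label{lem:palm}
Under \Az\ and \Mk{k}, $\langle R^k\rangle<\infty$. If $k\ge1$, the function $\omega$ in \eqref{eq:omega} tends to $0$ at $0$.
\end{Lemma}

\begin{proof}
Since $u$ is a regular value, the coarea formula shows that $(2\eps)^{-1}\I{|X-u|\le\eps}|\nabla X|\,\rmd x$ converges vaguely to $\sigma_{d-1}$ restricted to $L$. If $x\mapsto F(x)$ is lower semicontinuous near $L$, Fatou's lemma gives
\[
\langle F\rangle\le\liminf_{\eps\to0}\,(2\eps)^{-1}\,\E\big[F(0)\,|\nabla X(0)|\,\mathbf 1_{A_\eps}\big].
\]
The choice $F=R^k$ proves the first claim. For open $O\subset\R^d$, \Az\ gives $\langle\I{\nabla X\in O}\rangle\le K\int_O|z|\,\rmd z$. Hence $\langle\I{\partial_wX=0}\rangle=0$ for each $w$. If $\langle R\rangle<\infty$, the functions of $w$ in \eqref{eq:omega} are upper semicontinuous and decrease pointwise to $0$ as $s\downarrow0$. By Dini's theorem the convergence is uniform on $\Sp$.
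\end{proof}

\subsection{Proof of Proposition~\ref{prop:suff}}

Let $Y$ be the restriction of $X$ to a coordinate axis. The truncation of $Y-u$ to $[-\eps,\eps]$ has derivative $Y'\I{|Y-u|\le\eps}$ almost everywhere. Integrating by parts, we get for $p\in\{2,3\}$
\begin{equation}\label{eq:ibp}
\int_0^1|Y'|^p\,\I{|Y-u|\le\eps}\,\rmd t\le\eps\Big(|Y'(0)|^{p-1}+|Y'(1)|^{p-1}+(p-1)\int_0^1|Y'|^{p-2}|Y''|\,\rmd t\Big).
\end{equation}
Below, $M$, $\nabla X$ and $\nu$ are evaluated at $0$ unless stated otherwise.

\emph{Item i).} We must bound $\E[M^k|\nabla X|^{1-k}\mathbf 1_{A_\eps}]$. By \Az, for $s>0$,
\[
\E\big[|\nabla X|^{1-k}\mathbf 1_{A_\eps}\I{|\nabla X|\le s}\big]\le K\eps s^{d+1-k}.
\]
With $s=1$ this handles the event $\{M\le1\}$. The variable $M^+=\max_{|x|\le1}M(x)$ belongs to $L^m$. Stationarity and \eqref{eq:ibp} with $p=2$ give, for $t\ge1$,
\[
\E\big[|\nabla X|^2\mathbf 1_{A_\eps}\I{M>t}\big]\le3d\,\eps\,\E\big[M^+\I{M^+>t}\big]\le K\eps t^{1-m}.
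\]
Splitting according to whether $|\nabla X|\le s$, we see that the event $\{t<M\le2t\}$ contributes at most
\[
K\eps\,t^k\big(s^{d+1-k}+s^{-1-k}t^{1-m}\big).
\]
For $s^{d+2}=t^{1-m}$ this is $K\eps\,t^{k-(m-1)(d+1-k)/(d+2)}$. The exponent is negative by the assumption on $m$, so we may sum over $t=1,2,4,\dots$ For Gaussian fields, $M$ has all moments by Fernique's theorem.

\emph{Item ii).} Put $\vartheta=\min(1,s/|\nabla X|)$. Fix a path, a point $y$ at which the maximum defining $M$ is attained, and a unit eigenvector $e$ of $\nabla^2X(y)$ whose eigenvalue has largest modulus. Let $O$ be a uniform orthogonal matrix, with first column $w$. By \eqref{eq:sphere}, for a small $c$ depending only on $d$, the conditions $|w\cdot\nu|\le\vartheta$ and $|w\cdot e|\ge c\vartheta$ hold together with probability at least $c\vartheta$. Changing the signs of columns preserves these conditions and the law of $O$. So, losing a factor $2^{-d}$, we may also require $y\in O[0,1]^d$.

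For such $O$, the field $X\circ O$ satisfies $|\partial_1(X\circ O)(0)|\le s$, and its variable $W$ is at least $c\vartheta M$. By isotropy,
\[
\E\big[\vartheta^3M^2\mathbf 1_{A_\eps}\big]\le K\,\E\big[W^2\mathbf 1_{A_\eps}\I{|\partial_1X|\le s}\big]=O(\eps).
\]
Next, \eqref{eq:ibp} with $p=3$ gives $\E[|\nabla X|^3\mathbf 1_{A_\eps}]=O(\eps)$. Together with $\PP(A_\eps)=O(\eps)$, this yields $\E[\vartheta^{-3}\mathbf 1_{A_\eps}]=O(\eps)$. By the Cauchy--Schwarz inequality, $\E[M\mathbf 1_{A_\eps}]=O(\eps)$, which is \Mk{1}. \qed

\section{Auxiliary results and proofs for Section~\ref{sec:CLT}}\label{sec:prfCLT}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:prffixed}

Write $\delta_n,\mu_n,\eta_n$ for the objects attached to $\cH_n$. We smooth the crossing count over nearby levels, after removing crossings that are nearly tangential or close to $\partial T$.

Fix a small $s>0$ and continuous functions $\psi_1:\R^d\to[0,1]$ and $\psi_2:\R\to[0,1]$ as follows. The function $\psi_1$ is supported in the interior of $T$, and equals $1$ at points of $T$ at distance at least $s$ from $\partial T$. The function $\psi_2$ is even, vanishes on $[-s/2,s/2]$, and equals $1$ outside $[-s,s]$. Let $g$ be a continuous probability density supported in $[-1,1]$, and let $g_\eps(v)=\eps^{-1}g((v-u)/\eps)$. For $Y\in C^2(\R^d)$ put
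\begin{equation}\label{eq:smooth}
N^n_\eps(Y)=\int g_\eps(Y(x))\,\psi_1(x)\,\psi_2(\partial_wY(x))\,|\partial_wY(x)|\,\mu_n(\rmd x,\rmd w).
\end{equation}
The main step is that the amount of smoothing does not matter, whatever its size relative to the cells.

\begin{Lemma}\label{lem:stable}
Assume \Az, \Nn\ and $\delta_n\to0$. For all positive sequences $\eps_n,\eps_n'\to0$, we have $N^n_{\eps_n}(X)-N^n_{\eps'_n}(X)\to0$ in probability.
\end{Lemma}

\begin{proof}
\emph{Step 1: moving the field.} Let $\mathbb G$ be the group of rigid motions if $X$ is isotropic, and the group of translations otherwise. Let $\pi$ be a probability on $\mathbb G$ with a continuous, compactly supported density with respect to Haar measure $\rmd\gamma$. Since $X\circ\gamma$ has the law of $X$, it suffices to prove that, for almost every path,
\begin{equation}\label{eq:goal}
\int\big(N^n_{\eps_n}(X\circ\gamma)-N^n_{\eps_n'}(X\circ\gamma)\big)^2\,\pi(\rmd\gamma)\longrightarrow0 .
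\end{equation}
Fix a path; constants may now depend on it and on $s$. Let $\mathcal K$ be a compact set containing $\gamma T$ for all $\gamma\in\operatorname{supp}\pi$. For such $\gamma$, take the measure integrated in \eqref{eq:smooth} with $Y=X\circ\gamma$, and let $m^n_{\eps,\gamma}$ be its image under $(x,w)\mapsto\gamma x$. It is carried by $\mathcal K$ and has total mass $N^n_\eps(X\circ\gamma)$. Since $\psi_2(t)|t|\le2t^2/s$, Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:frost}
m^n_{\eps,\gamma}(B(z,r))\le Kr^{d-1}\qquad(z\in\R^d,\ \delta_n\le r\le1/4),
\end{equation}
uniformly in $n$, $\eps$ and $\gamma$.

\emph{Step 2: degenerate pairs.} Let $\mathcal Z$ be the compact set of pairs $(x,y)\in(L\cap\mathcal K)^2$ for which $\gamma\mapsto(X(\gamma x),X(\gamma y))$ is not a submersion at the identity. We claim that $\mathcal Z$ is null for $\sigma_{d-1}\otimes\sigma_{d-1}$.

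Differentiating along translations shows that $\nu(y)=\pm\nu(x)$ on $\mathcal Z$. The differential of the $C^1$ map $\nu:L\to\Sp$ vanishes almost everywhere on each of its level sets. Under the second alternative in \Nn, these level sets are therefore null, and the claim follows from Fubini's theorem. In the isotropic case, differentiating along rotations about $x$ shows in addition that $y\in x+\R\nu(x)$. This line meets $L$ transversally at every such $y$. So each $x$ has at most countably many partners $y$, and the claim holds again.

On the manifold $L\times L$, the product measure is $\sigma_{2d-2}$. Given $\zeta>0$, we can thus cover $\mathcal Z$ by finitely many sets $B(z_j,r_j)\times B(z_j',r_j)$ with $r_j\le1/4$ and $\sum_jr_j^{2d-2}\le\zeta$. Let $\chi:\R^{2d}\to[0,1]$ be continuous, equal to $0$ near $\mathcal Z$ and to $1$ outside these sets. Once $\delta_n\le\min_jr_j$, \eqref{eq:frost} gives, for all $\eps$, $\eps'$ and $\gamma\in\operatorname{supp}\pi$,
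\begin{equation}\label{eq:cut}
\Big|N^n_\eps(X\circ\gamma)\,N^n_{\eps'}(X\circ\gamma)-\int\chi\,\rmd(m^n_{\eps,\gamma}\otimes m^n_{\eps',\gamma})\Big|\le K\zeta .
\end{equation}

\emph{Step 3: the other pairs.} Write $p=(x,w,y,w')$. By Fubini's theorem, the $\pi$-mean of the integral in \eqref{eq:cut} equals $\int k_{\eps,\eps'}\,\rmd(\mu_n\otimes\mu_n)$, where
\[
k_{\eps,\eps'}(p)=\int_{\mathbb G}g_\eps(X(\gamma x))\,g_{\eps'}(X(\gamma y))\,A(\gamma,p)\,\rmd\gamma .
\]
Here $A$ is the product of $\chi(\gamma x,\gamma y)$, the density of $\pi$ and the remaining factors from \eqref{eq:smooth}. It is continuous, compactly supported, and independent of $n$, $\eps$ and $\eps'$.

Consider the compact set of $(\gamma,p)\in\operatorname{supp}A$ with $X(\gamma x)=X(\gamma y)=u$. At each of its points, $(\gamma x,\gamma y)\notin\mathcal Z$. By the inverse function theorem, $X(\gamma x)$, $X(\gamma y)$ and $p$ can be completed there to a $C^1$ system of local coordinates. Use a finite partition of unity to write $A=A_0+\sum_jA_j$, where the support of $A_0$ avoids this compact set and each $A_j$ is supported in one such chart. The term $A_0$ contributes nothing when $\eps$ and $\eps'$ are small. After a change of variables, $A_j$ contributes $\iint g_\eps(v)g_{\eps'}(v')b_j(v,v',p)\,\rmd v\,\rmd v'$, with $b_j$ continuous and compactly supported. Hence $k_{\eps,\eps'}$ converges uniformly in $p$ as $(\eps,\eps')\to(0,0)$.

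In particular, $k_{\eps_n,\eps_n}-2k_{\eps_n,\eps_n'}+k_{\eps_n',\eps_n'}\to0$ uniformly. These kernels vanish unless $x,y\in T$, and $\mu_n(T)$ is bounded by \eqref{eq:mass}. Expanding the square in \eqref{eq:goal} and using \eqref{eq:cut}, we find that the upper limit is at most $4K\zeta$. Since $\zeta$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

We now prove the theorem. By Proposition~\ref{prop:UI}, and since $\theta_{d-1}\to1$, it suffices to show that $|T|\widehat C_{d-1}$ converges in probability to
\[
N^\infty=d\int_{L\cap T}\int_\Sp|\nu\cdot w|\,\rho_x(\rmd w)\,\sigma_{d-1}(\rmd x).
\]

\emph{From the estimator to crossings.} Edges that come within $2\delta_n$ of $\partial T$ contribute $O(\delta_n)$ in mean to $|T|\widehat C_{d-1}$ and to $\eta_n(T)$, by \eqref{eq:mass} and \eqref{eq:riceeta}. Any other edge contributes equally to both, unless it meets $L$ at least twice. In that case, Taylor's formula gives $|\partial_wX|\le\delta_nM$ at each of its crossings. Thus
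\[
\E\big|\,|T|\widehat C_{d-1}-\eta_n(T)\big|\le K\big(\delta_n+\omega(\delta_n)\big)\longrightarrow0 .
\]

\emph{Truncation.} For $z\ne0$ put $H(x,z)=d\int\psi_2(z\cdot w)\frac{|z\cdot w|}{|z|}\,\rho_x(\rmd w)\in[0,d]$, and set $H(x,0)=0$. Define
\[
N_0^n=\int\psi_1(x)\,\psi_2(\partial_wX)\,\rmd\eta_n,\qquad N_0^\infty=\int_L\psi_1(x)\,H(x,\nabla X)\,\rmd\sigma_{d-1}.
\]
By \eqref{eq:mass}, \eqref{eq:riceeta} and Campbell's formula,
\[
\E|\eta_n(T)-N^n_0|+\E|N^\infty-N_0^\infty|\le K\big(s+\delta_n+\omega(s)\big),
\]
with $K$ independent of $s$. So it remains to prove that $N_0^n\to N_0^\infty$ in probability, for fixed $s$.

\emph{Exchanging the limits.} For fixed $n$, almost surely $N^n_\eps(X)\to N_0^n$ as $\eps\to0$, because the finitely many crossings are transversal and interior to the edges. For fixed $\eps$, the integrand in \eqref{eq:smooth} is uniformly continuous and even in $w$. Spreading the mass $a_f\ell_f=d|\Lambda_f|$ of each edge over $\Lambda_f$ moves it by at most $2\delta_n$. So Definition~\ref{def:rose} gives, almost surely as $n\to\infty$,
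\[
N^n_\eps(X)\longrightarrow N_\eps^\infty:=\int_T\psi_1(x)\,H(x,\nabla X)\,g_\eps(X)\,|\nabla X|\,\rmd x .
\]
Moreover, $N_\eps^\infty\to N_0^\infty$ in probability as $\eps\to0$. If $H$ is continuous, this follows from the coarea formula. In general, Lusin's theorem applied to $x\mapsto\rho_x$, followed by Tietze's theorem, provides a continuous $H'$ with values in $[0,d]$ that equals $H$ for $x$ outside a set of measure at most $\zeta$. Replacing $H$ by $H'$ changes $N_\eps^\infty$ and $N_0^\infty$ by at most $K\zeta$ in $L^1$, since $\E[g_\eps(X(0))|\nabla X(0)|]$ stays bounded by \Mk{1}. This proves the assertion.

We can therefore choose $\eps_n\to0$ so slowly that $N^n_{\eps_n}(X)\to N_0^\infty$ in probability, and $\eps_n'\to0$ so fast that $N^n_{\eps_n'}(X)-N_0^n\to0$ in probability. Lemma~\ref{lem:stable} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}\label{sec:prfmix}

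Let $\operatorname{cor}(r)$ be the supremum of the correlations between square integrable variables determined by $X$ on two sets at distance greater than $r$. We use the theorem of \citet{Bradley93}: \emph{if a stationary field on $\R^d$ satisfies $\alpha(r)\to0$, then $\operatorname{cor}(r)\to0$.} The arguments below adapt those of \citet{Bradley92} and \citet{BS}.

\emph{Item a).} Fix $r$ with $\operatorname{cor}(r)\le1/128$. After splitting the indices into a bounded number of classes, we may assume that the boxes $i+[-1,2]^d$ are at mutual distance greater than $r$. We may also assume $\xi_i\in L^p$. Partition the indices into two sets, with partial sums $Y$ and $Y'$, and put $s_\pm=\E(Y\pm Y')^p$.

For $p=2$, we have $s_+-s_-=4\E YY'\le\operatorname{cor}(r)(s_++s_-)$. For $p=4$, consider the operator $F\mapsto\E[F\mid Y]-\E F$ on functions of $Y'$. Its norm is at most $\operatorname{cor}(r)$ on $L^2$ and at most $2$ on $L^\infty$, hence at most $1/8$ on $L^4$ by the Riesz--Thorin theorem. The same holds with $Y$ and $Y'$ exchanged. Thus
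\[
s_+-s_-=8\,\E(Y^3Y'+YY'^3)\le\|Y\|_4^3\|Y'\|_4+\|Y\|_4\|Y'\|_4^3\le\E Y^4+\E Y'^4\le\tfrac12(s_++s_-).
\]
In both cases $s_+\le3s_-$. Average over all partitions and apply Khintchine's inequality.

\emph{Item b).} By a) and uniform integrability, truncating the $\xi_{n,i}$ at a high level and recentring changes $Y_n$ by an arbitrarily small amount in $L^2$, uniformly in $n$. So we may assume that they are uniformly bounded.

Fix $m$, cut $T_n$ into $m$ equal slabs, and discard the indices within $|T_n|^{1/(2d)}$ of a cutting hyperplane. By a), $Y_n$ differs by $o(1)$ in $L^2$ from $Y_{n,1}+\dots+Y_{n,m}$, where $Y_{n,l}$ is the contribution of the $l$-th slab. Since $\operatorname{cor}(r)\to0$,
\[
\E e^{\mathrm iY_n}-\prod_l\E e^{\mathrm iY_{n,l}}\to0,\qquad \E Y_n^2-\sum_l\E Y_{n,l}^2\to0 .
\]
By a), $\E Y_{n,l}^4\le Km^{-2}$ for large $n$. Taylor's formula then gives $|\E e^{\mathrm iY_{n,l}}-e^{-\E Y_{n,l}^2/2}|\le Km^{-3/2}$. Hence $\limsup|\E e^{\mathrm iY_n}-e^{-\E Y_n^2/2}|\le Km^{-1/2}$, and $m$ is arbitrary.

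\emph{Item c).} By a), the variances of $\Phi(A)$ and $\Psi(A)$ are at most $K\Card I(A)$ for every bounded Borel set $A$. Fix a large $r$, put $B=[0,r^2)^d$, and consider the blocks $B_l=y+(r^2+r)l+B$, $l\in\Z^d$, where $y\in[0,r^2+r)^d$. Removing from $T_n$ and $U_n$ the points outside the blocks changes the covariance by at most $(Kr^{-1/2}+o(1))|T_n|$. What remains is
\[
\sum_{l,l'}\Cov\big(\Phi(T_n\cap B_l),\Psi(U_n\cap B_{l'})\big).
\]
Colour the blocks independently and uniformly with two colours, and let $\mathcal B$ and $\mathcal B'$ be the unions of the two colour classes. The terms with $l\ne l'$ add up to four times the mean of $\Cov(\Phi(T_n\cap\mathcal B),\Psi(U_n\cap\mathcal B'))$ over the colourings. Their sum therefore has modulus at most $K\operatorname{cor}(r/2)|T_n|$.

In the terms with $l=l'$, we may replace $T_n\cap B_l$ by $B_l$ at a cost $o(|T_n|)$, since only blocks meeting $\partial T_n$ are affected. All these bounds are uniform in $y$. By stationarity and Fubini's theorem, the mean over $y$ of the resulting sum is
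\[
(r^2+r)^{-d}\int_{\R^d}\Cov\big(\Phi(B),\Psi((U_n-y)\cap B)\big)\,\rmd y=\Xi_r|U_n|,\qquad \Xi_r=\frac{\Cov(\Phi(B),\Psi(B))}{(r^2+r)^d}.
\]
We have shown that
\[
\limsup_n|T_n|^{-1}\big|\Cov(\Phi(T_n),\Psi(U_n))-\Xi_r|U_n|\big|\le K\big(r^{-1/2}+\operatorname{cor}(r/2)\big).
\]
The case $U_n=T_n$ shows that $\Xi_r$ satisfies the Cauchy criterion as $r\to\infty$. Its limit is the required $\Xi(\Phi,\Psi)$. \qed

\appendix
\section{Examples}

\begin{Example}[Gaussian fields]
Let $X$ be a centred isotropic Gaussian field satisfying \Az, with covariance $r(q)=1-m_2q^2/2+m_4q^4/24+o(q^4)$ at distance $q$. The crossing probability is the classical integral $\frac1{2\pi}\int_0^{\arccos r(q)}e^{-u^2/(1+\cos t)}\,\rmd t$. Expanding it to third order gives
\[
\kappa=\frac{m_4-m_2^2+m_2^2u^2}{48\pi\sqrt{m_2}}\;e^{-u^2/2}.
\]
\end{Example}

\begin{Example}[The exponent in \Mk{1} is optimal]\label{ex:sharp}
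Let $X_0$ be a non-zero, smooth, centred, stationary and isotropic Gaussian field with compactly supported covariance. Let $(x_i)$ be an independent Poisson process of unit rate, with independent marks $w_i$, uniform on $\Sp$, and $t_i\ge1$, with $\PP(t_i>t)=t^{-2}$. Let $\varphi$ be smooth, radial, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Take $u=0$ and
\[
X(x)=X_0(x)+\sum_i\varphi(x-x_i)\cos\big(t_i\,w_i\cdot(x-x_i)\big).
\]
This field is isotropic and has finite range of dependence. It satisfies \Az, because $X_0$ does and is independent of the sum.

Let $\Theta=1+\sum_{|x_i|\le3}t_i$, and let $M_0$ be the variable $M(0)$ of $X_0$. For $k<1$,
\[
M(0)^k|\nabla X(0)|^{1-k}\le K\Theta^{1+k}(1+M_0),\qquad\E\Theta^{1+k}<\infty .
\]
By Gaussian regression, $\E[(1+M_0)\I{|X_0(0)-v|\le\eps}]\le K\eps$ uniformly in $v$. Conditioning on the marked process, we obtain \Mk{k} for every $k<1$.

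Fix a small $r\le1/2$. With positive probability, $|X_0|<1$ on $B(0,r)$, and $B(0,3)$ contains a single point $x_1$, which lies in $B(0,1/2)$. This event is independent of the marks. On it, every segment of length $r$ in $B(0,r)$ parallel to $w_1$ meets $L$ at least $rt_1/\pi-2$ times. So $S_1(B(0,r))\ge ct_1-K$, and $S_1(B(0,r))\notin L^2$.

Let $T\supset B(0,1)$ be a window, and take any honeycombs with vanishing mesh. The union of the cells whose reference point is in $E$ converges to $E$ locally in measure. By lower semicontinuity of the perimeter, $\liminf|T|\widehat C_{d-1}\ge S_1(B(0,r))$ almost surely. Fatou's lemma gives $\E\overline C_{d-1}^{\,2}\to\infty$, while $\E\overline C_{d-1}$ stays bounded by Theorem~\ref{thm:bias}. Thus the conclusion of Theorem~\ref{thm:fixed} fails. So does that of Theorem~\ref{thm:CLT}~i), since $(\Sigma_n)$ is unbounded whenever the mesh tends to $0$ fast enough.
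\end{Example}

\end{document}
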